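# Lang dimension and smooth deformations

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Let $X$ be a smooth complex projective variety. Its *Lang dimension* $\operatorname{ld}(X)$ is the largest dimension of a variety of general type onto which $X$ has a dominant rational map. This invariant is due to Harris, and Abramovich [A] proved that the maximum is attained by a universal map. The variety $X$ is called *weakly special* if every connected finite étale cover of $X$ has Lang dimension zero ([Cam]). Both notions come from the study of potential density of rational points; see [A], [HT], [BCJW].

Let $p:\mathcal X\to\Delta$ be a smooth projective family over a disk, with fibers $X_t$. One may ask whether $\operatorname{ld}(X_t)$ is independent of $t$. Being of general type is independent of $t$, by the invariance of plurigenera [Si2]. The existence of a map onto a curve of genus at least two is a topological property, by Siu [Si1] and Beauville [Be], and Catanese [Cat] extended this to fibrations over varieties of Albanese general type. Thus the answer is affirmative for curves and surfaces. Campana [Cam] conjectured deformation invariance for the core, which is the orbifold counterpart of Abramovich's map. For the Lang dimension itself we know of no earlier proof or counterexample.

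In this paper, we prove that the Lang dimension is not a deformation invariant. For all integers $3\le k<n$ we construct a smooth projective family of simply connected $n$-folds such that $\operatorname{ld}(X_t)=k$ for $t\neq0$ and $\operatorname{ld}(X_0)=0$. In particular, a weakly special variety can have arbitrarily small deformations which dominate varieties of general type. The results above exclude $k=1$ and $k=n$. We do not decide the remaining case $k=2$, nor therefore the case of threefolds.

It is well known that a variety of general type can degenerate to a log terminal variety whose resolution is not of general type; see [LP] for surfaces. The difficulty is to find a smooth family lying over such a degeneration. We use a threefold with two singular points of the form $\{xy=w^4-z^4\}/(\mathbf Z/4)$, and deform it by moving the four lines $w^4=z^4$. Before taking the quotient, there is a simultaneous small resolution for each ordering of the lines ([Br]). The group permutes the lines cyclically, so it preserves no ordering. It does preserve a circle of orderings, and we let the ordering vary along a degenerate elliptic curve. This is done by a construction from the variation of invariant theory quotients ([DH], [Th]), followed by a general hypersurface section which misses the bad points, as in the Godeaux–Serre construction [Se]. Like the weakly special threefolds of [BT], the fourfolds obtained are elliptic fibrations.

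In §1 we collect some facts on quotients. In §2 we introduce the degenerating threefolds. In §3 we present them as quotients by a reductive group, and find a linear system without base points on the semistable locus. In §4 we construct the family of fourfolds and show that it is smooth, with simply connected fibers. The main theorem is stated and proved in §5.

## §1 Preliminaries on quotients

In this section, we fix conventions and record the general facts that are used later. We work over $\mathbf C$. For a singular variety, the terms Lang dimension and general type refer to a resolution.

**Lemma 1.1.** *Let $X\dashrightarrow Z$ be a dominant rational map whose general fiber is an irreducible curve of geometric genus at most one. Then $\operatorname{ld}(X)=\operatorname{ld}(Z)$.*

*Proof.* A variety of general type is not covered by curves of genus at most one. Hence a dominant rational map from $X$ to such a variety contracts the general fiber, and factors through $Z$. ∎

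By the *canonical resolution* we mean a projective resolution of singularities which is an isomorphism over the smooth locus and commutes with smooth morphisms ([Ko, Theorem 3.36]). Automorphisms lift to it. The next lemma turns an equivariant deformation into a smooth deformation of the resolved quotient. For cyclic quotients of families of stable curves, this procedure is used in [Te, Proposition 4.1].

**Lemma 1.2.** *Let $\widehat{\mathcal X}\to S$ be a smooth morphism to a smooth curve. Let a reductive group $\Gamma$, not necessarily connected, act on $\widehat{\mathcal X}$ over $S$, with a good quotient $\mathcal X$ which is projective over $S$. Then the canonical resolution $\widetilde{\mathcal X}$ of $\mathcal X$ is smooth and projective over $S$. On each fiber it induces a resolution which is an isomorphism over the smooth locus.*

*Proof.* Let $o\in\widehat{\mathcal X}$ be a point with closed orbit and stabilizer $\Gamma_o$. By Luna's slice theorem [Lu], there is a smooth affine $\Gamma_o$-stable slice $\Sigma$ through $o$ such that $\Gamma\times^{\Gamma_o}\Sigma\to\widehat{\mathcal X}$ and $\Sigma/\!/\Gamma_o\to\mathcal X$ are étale. The map $\Sigma\to S$ is smooth and invariant. Let $E$ be the tangent space of its fiber at $o$.

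Lifting $E^\vee$ equivariantly to the maximal ideal of $o$, we get an equivariant map $\Sigma\to E\times S$ which is étale at $o$. By Luna's fundamental lemma, $\Sigma/\!/\Gamma_o\to(E/\!/\Gamma_o)\times S$ is étale at the image of $o$. Thus $\mathcal X$ is étale locally a product over $S$. The canonical resolution of $(E/\!/\Gamma_o)\times S$ is the product of that of $E/\!/\Gamma_o$ with $S$, and the lemma follows. ∎

**Lemma 1.3.** *Let $V$ have canonical singularities, and let $\iota$ be an involution of $V$ whose fixed locus has codimension at least two. Suppose that every prime divisor over $V$ with center in the fixed locus has discrepancy at least one. Then $V/\iota$ has canonical singularities.*

*Proof.* Let $E$ be a prime divisor over $V/\iota$, and let $E'$ be a divisor over $V$ lying above it, with ramification index $e$. The discrepancies satisfy $a(E')+1=e(a(E)+1)$; see the proof of [KM, Proposition 5.20]. If $e=1$, then $a(E)\ge0$. If $e=2$, then $\iota$ fixes $E'$ pointwise. So $a(E')\ge1$, and again $a(E)\ge0$. ∎

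We use the Lefschetz theorem in the following form.

**Theorem 1.4** ([GM, Part II, 1.2 and 5.1]). *Let $U$ be a smooth connected variety of dimension at least three, and let $U\to\mathbf P^m$ be a morphism with finite fibers. Then the inverse image of a general hyperplane is connected, and its inclusion in $U$ induces an isomorphism of fundamental groups.*

## §2 A family of threefolds

In this section, we define threefolds $Z_s$ which are of general type for $s\ne0$ and have Lang dimension zero for $s=0$.

Give the variables $z,w,x,q,y,\eta$ the degrees $1,2,3,4,5,8$. Let $\tau$ be a variable of degree one with $\tau^4=q$, and put $i=\sqrt{-1}$. For a parameter $s$ and $j\in\mathbf Z/4$, put
$$
\ell_j=w+i^jz\tau+(-1)^js\tau^2,\qquad
f_s=\ell_0\ell_1\ell_2\ell_3=(w^2-s^2q)^2+4sz^2wq-z^4q .
$$
Let $b(z,w,x,q,y)$ be a general form of degree $16$. All the generality conditions on $b$ will concern the value $s=0$. We define $Z_s\subset\mathbf P(1,2,3,4,5,8)$ by
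$$
xy=f_s,\qquad \eta^2=b. \tag{2.1}
$$
The letter $S$ denotes a Zariski open neighborhood of $0$ in the $s$-line, which we shrink when necessary. The total space of the family (2.1) is denoted by $\mathcal Z\to S$.

**Proposition 2.1.**

1. *For $s\in S\setminus\{0\}$, $Z_s$ is a threefold with canonical singularities and ample canonical class. In particular, it is of general type.*
2. *$Z_0$ is a normal threefold. Its function field is $\mathbf C(w,x)(q,\eta)$, where $\eta^2$ is a separable quartic in $q$ over $\mathbf C(w,x)$. In particular, $\operatorname{ld}(Z_0)=0$.*

*Proof.* Let $C_s\subset\mathbf C^5\setminus\{0\}$ be the cone $xy=f_s$. Since $f_0=w^4-z^4q$, the singular locus of $C_0$ is the $q$-axis, and $b$ does not vanish there.

The monomials $z^{16},w^8,q^4,x^2y^2$ show that the base locus of the forms of degree $16$ consists of the $x$-axis and the $y$-axis. Along these axes $z$ is a local coordinate on $C_0$. Moreover $\partial b/\partial z\ne0$ there, because $b$ contains $x^5z$ and $y^3z$. By Bertini's theorem, the divisor $b=0$ on $C_0$ is smooth. The weighted projective space is proper, so the same holds on $C_s$ for $s\in S$. Hence the punctured cone over $Z_s$ is smooth along $\eta=0$, and is étale over $C_s$ elsewhere.

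Let $s\ne0$. At a singular point of $C_s$ we have $x=y=0$, and $f_s$ vanishes together with its differential. If $q=0$, then $f_s=w^4$ gives $w=0$, and $\partial f_s/\partial q=0$ gives $z=0$. So $q\neq0$, and we may use $\tau$ as a local coordinate. We have
$$
\ell_j-\ell_k=(i^j-i^k)\,\tau\,\bigl(z+(i^j+i^k)s\tau\bigr).
$$
Thus the surfaces $\ell_j=0$ meet pairwise transversally, and no three have a common point. Therefore $C_s$ has transversal ordinary double points along finitely many orbits of $\mathbf C^\times$, and is smooth elsewhere.

For every $s\in S$, it follows that $Z_s$ is a normal complete intersection of dimension three. It is connected, and hence irreducible.

(1) The group $\mathbf C^\times$ acts freely on the punctured cone over $Z_s$, except along the following orbits.

* The $x$-axis. Here the equations eliminate $y$ and $z$, and the remaining coordinates are $w,q,\eta$. The singularity of $Z_s$ is $\frac13(2,1,2)$.
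* The $y$-axis. Here the equations eliminate $x$ and $z$. The singularity is $\frac15(2,4,3)$.
* The locus $z=x=y=0$, $w^2=s^2q\ne0$. Here the singularity is the quotient of a threefold ordinary double point by an involution with an isolated fixed point.

The first two singularities are terminal by the Reid–Tai criterion [R, (4.11)]. Every exceptional divisor over a threefold ordinary double point has discrepancy at least one, so the third is canonical by Lemma 1.3. All other singular points of $Z_s$ are ordinary double points. Since there are only finitely many non-free orbits, adjunction gives
$$
K_{Z_s}=\mathcal O(8+16-23)=\mathcal O(1).
$$

(2) On the chart $z=1$, $x\ne0$, we have $y=(w^4-q)/x$ and
$$
\eta^2=b\bigl(1,w,x,q,(w^4-q)/x\bigr).
$$
A monomial of $b$ containing $y^cq^d$ has $5c+4d\le16$, so $c+d\le4$. Hence the right side has degree at most four in $q$. It is a separable quartic for $b=q^4-z^{16}$, and therefore for general $b$. Thus $Z_0$ is birational to a fibration in curves of genus one over $\mathbf C^2$, and Lemma 1.1 applies. ∎

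Let $U_s\subset\mathbf C^5$, with coordinates $(w,\tau,x,y,\eta)$, be defined by (2.1) together with
$$
z=1,\qquad q=\tau^4,\qquad (x,y)\ne(0,0).
$$
The group $G=\mathbf Z/4$ acts by $\tau\mapsto i\tau$, and $U_s/G$ is a dense open subset of $Z_s$.

**Lemma 2.2.** *The threefold $U_0$ is smooth, connected and simply connected.*

*Proof.* Let $D\subset\mathbf C^5$ be the smooth fourfold given by $xy=w^4-\tau^4$ and $(x,y)\neq(0,0)$. Its dense open subset $x\ne0$ is $\mathbf C^\times\times\mathbf C^3$. The fundamental group of this subset is generated by any loop on which $x$ has winding number one. The boundary of a small disk transversal to the reduced divisor $x=0$ is such a loop. So $D$ is simply connected.

The forms of degree $16$ in $z,w,x,q,y,\eta$, restricted to $z=1$, include $1,w,x,\tau^4,y,\eta$. They therefore define a morphism from $D$ to a projective space with finite fibers. A general hyperplane section has the form $\eta^2+2b'\eta=b''$, where $b'$ and $b''$ do not involve $\eta$. Completing the square identifies it with $U_0$ for $b=b''+b'^2$. We conclude by Bertini's theorem and Theorem 1.4. ∎

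## §3 A group action and its semistable points

In this section, we write $\mathcal Z$ as a quotient and construct a fibration over it with general fiber $\mathbf P^1\times\mathbf P^1$.

Introduce variables $u_j,v_j$ for $j\in\mathbf Z/4$, and put $x=\prod u_j$ and $y=\prod v_j$. Let $\overline W\subset\mathbf C^{12}\times S$, with coordinates $u_j,v_j,z,w,\tau,\eta$ and $s$, be defined by
$$
u_jv_j=\ell_j\quad(j\in\mathbf Z/4),\qquad \eta^2=b(z,w,x,\tau^4,y). \tag{3.1}
$$
Let $W\subset\overline W$ be the complement of $z=w=\tau=x=y=0$. The torus
$$
\mathbf T=\{(t_0,t_1,t_2,t_3,\kappa)\in(\mathbf C^\times)^5\mid t_0t_1t_2t_3=\kappa^3\}
$$
acts by
$$
u_j\mapsto t_ju_j,\qquad v_j\mapsto\kappa^2t_j^{-1}v_j,\qquad
(z,w,\tau,\eta)\mapsto(\kappa z,\kappa^2w,\kappa\tau,\kappa^8\eta).
$$
Then $x$ and $y$ have weights $\kappa^3$ and $\kappa^5$. A generator $\sigma$ of $G$ acts by
$$
\sigma^*u_j=u_{j+1},\qquad \sigma^*v_j=v_{j+1},\qquad \sigma^*\tau=i\tau,
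$$
and fixes $z,w,\eta$. Since $\sigma^*\ell_j=\ell_{j+1}$, the group $H=\mathbf T\rtimes G$ acts on $W$ over $S$. We extend $\kappa$ to $H$ by $\kappa(\sigma)=1$, and put $\mathbf T_0=\ker(\kappa|_{\mathbf T})$.

The $\mathbf T_0$-invariants of $\mathbf C[u,v]$ are generated by $x,y$ and the four products $u_jv_j$, with the single relation $xy=\prod u_jv_j$. Taking $G$-invariants replaces $\tau$ by $q$. Hence we obtain a good quotient $\pi:W\to\mathcal Z$ by $H$.

For a point $p\in\overline W$, put
$$
J(p)=\{j\mid u_j(p)=v_j(p)=0\}.
$$

**Lemma 3.1.**

1. *At a point of $W_0$ with $\#J\le2$, the equations (3.1), with $s=0$, have independent differentials.*
2. *At a point of $W_0$ with $\#J\ge3$, we have $w=x=y=0$, and exactly one of $z,\tau$ vanishes.*
3. *$W_0$ is irreducible of dimension $7$.*

*Proof.* (1) A linear relation among the differentials of the first four equations can involve only indices in $J$. The forms $d\ell_j=dw+i^j(z\,d\tau+\tau\,dz)$ are nonzero, and are pairwise independent unless $z=\tau=0$. If $z=\tau=0$ and $J\ne\emptyset$, then also $w=x=y=0$, which is excluded. So these four equations define a smooth variety near the point.

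On this smooth variety, the base locus of the forms $b$ is given by $z=w=\tau=0$, with exactly one of $x,y$ nonzero. There $z$ is a local coordinate and $\partial b/\partial z\ne0$, as in §2. By Bertini's theorem the divisor $b=0$ is smooth, and (1) follows.

(2) Three of the functions $\ell_j=w+i^jz\tau$ vanish, so $w=z\tau=0$. Also $x=y=0$, since $J\ne\emptyset$.

(3) By (1) and (2), $\overline W_0$ is smooth of dimension $7$ outside a subset of dimension at most $4$. It is cut out by five equations in $\mathbf C^{12}$, so it is a normal complete intersection. The subgroup $t_j=\lambda^3$, $\kappa=\lambda^4$ acts with positive weights on all twelve variables. So $\overline W_0$ is connected, and hence irreducible. ∎

Let $P=\mathbf P^1\times\mathbf P^1$, with affine coordinates $\alpha,\beta$. The group $H$ acts on $P$ by
$$
\alpha\mapsto(t_0/t_2)\alpha,\qquad \beta\mapsto(t_1/t_3)\beta,\qquad
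\sigma^*\alpha=\beta,\qquad\sigma^*\beta=\alpha^{-1}.
$$
Let $\partial\subset P$ be the complement of $(\mathbf C^\times)^2$. It is an invariant divisor of bidegree $(2,2)$, consisting of four edges which meet in four vertices. The monomials $\alpha^{d_0}\beta^{d_1}$ with $|d_0|,|d_1|\le m$ form a basis of $H^0(P,\mathcal O(m\partial))$. Put
$$
\mathcal Y=\operatorname{Proj}_{\mathcal Z}\ \bigoplus_{m\ge0}\bigl(\pi_*\mathcal O_W\otimes H^0(P,\mathcal O(m\partial))\bigr)^H .
$$
This is projective over $\mathcal Z$. It is the good quotient by $H$ of the semistable locus $Q\subset W\times P$, that is, the set of points at which some local section of positive degree of this algebra does not vanish.

For $d=(d_0,d_1)\in\mathbf Z^2$, put $d_2=-d_0$ and $d_3=-d_1$. For $c\in\mathbf Z$, define
$$
\mu_{d,c}=\alpha^{d_0}\beta^{d_1}\prod_{j}u_j^{(c-d_j)^+}v_j^{(d_j-c)^+},
\qquad a^+=\max(a,0).
$$
These monomials span the $\mathbf T_0$-invariants over the ring of polynomials in $z,w,\tau,\eta$ with coefficients in $\mathcal O(S)$. The weight of $\mu_{d,c}$ under $\mathbf T$ is $\kappa^e$, where
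$$
e=3c+2\sum_j(d_j-c)^+. \tag{3.2}
$$
We have $\sigma^*\mu_{d,c}=\mu_{d',c}$, where $d'=(-d_1,d_0)$.

As a section of $\mathcal O(m\partial)$, the monomial $\mu_{d,c}$ is nonzero at $(p,\xi)\in W\times P$ if and only if the following two conditions hold.

* (i) $u_j(p)\ne0$ whenever $d_j<c$, and $v_j(p)\ne0$ whenever $d_j>c$.
* (ii) $d_0=m$ if $\alpha(\xi)=\infty$, and $d_0=-m$ if $\alpha(\xi)=0$; and likewise for $d_1$ and $\beta$.

Let $\Lambda_N$ be the space of sections of $\mathcal O(\partial)$ whose coefficients are polynomials in $u_j,v_j,z,w,\tau$, and which have weight $\kappa^N$ under $H$. It is finite dimensional. Note that its elements involve neither $\eta$ nor $s$.

**Proposition 3.2.** *If $N$ is a sufficiently large multiple of $60$, then $\Lambda_N$ has no base point on $Q$. The induced morphism $\varphi:\mathcal Y\to\mathbf P(\Lambda_N^\vee)$ is finite on $Y_0$.*

*Proof.* Let $(p,\xi)\in Q$. If $\xi\notin\partial$, take a power of degree $N$ of one of $z,w,x,q,y$ which is nonzero at $p$. Regarded as a section of $\mathcal O(\partial)$, it lies in $\Lambda_N$ and is nonzero at $(p,\xi)$. So we assume $\xi\in\partial$.

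Some $\mu_{d,c}$ is nonzero at $(p,\xi)$ as a section of $\mathcal O(m\partial)$, for some $m\ge1$. Define $\vartheta(a)$ to be $1$ for $a\ge m$, to be $-1$ for $a\le-m$, and to be $0$ otherwise. This function is odd and nondecreasing. Replacing $d_j$ by $\vartheta(d_j)$, $c$ by $\vartheta(c)$, and $m$ by $1$ preserves (i) and (ii). Hence we may assume that $m=1$ and that $c$ and all $d_j$ lie in $\{-1,0,1\}$. Only finitely many monomials $\mu=\mu_{d,c}$ remain.

We claim that $\mu$ can be chosen so that $(\sigma^k)^*\mu$ vanishes at $(p,\xi)$ for $k=1,2,3$. If $\xi$ is a vertex, this follows from (ii). Otherwise we may assume by symmetry that $\alpha(\xi)=\infty$ and $\beta(\xi)\ne0,\infty$, so that $d_0=1$. By (ii), the claim can fail only if both $\mu_{(1,1),c}$ and $\mu_{(1,-1),c}$ are nonzero at the point. In that case (i) shows that $\mu_{(1,0),c}$ is nonzero there too, and this monomial has the required property.

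Let $\kappa^e$ be the weight of $\mu$. Let $r$ be the greatest common divisor of the degrees of those of $z,w,\tau,x,y$ which are nonzero at $p$. We check that $r$ divides $N-e$.

* If $z$ or $\tau$ is nonzero, then $r=1$.
* If $z=\tau=0$ and $w\ne0$, then $xy=w^4\neq0$, and $r=1$.
* If only $x$ is nonzero, then all $v_j(p)$ vanish. So $d_j\le c$ for all $j$, and (3.2) gives $e=3c$, while $r=3$.
* If only $y$ is nonzero, then all $u_j(p)$ vanish. So $d_j\ge c$ for all $j$, and $e=-5c$, while $r=5$.

Consequently, for $N$ large and independently of the point, there is a monomial $g$ of degree $N-e$ in $z,w,\tau,x,y$ with $g(p)\ne0$. The section
$$
\sum_{k=0}^3(\sigma^k)^*(g\mu)
$$
lies in $\Lambda_N$, and exactly one of its four terms is nonzero at $(p,\xi)$. This proves the first assertion.

The resulting morphism on $Q$ is $H$-invariant, so it descends to $\mathcal Y$. For sufficiently divisible $m$, we have
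$$
\varphi^*\mathcal O(m)=\mathcal O_{\mathcal Y}(m)\otimes\mathcal O_{\mathcal Z}(Nm).
$$
Since $\mathcal O_{\mathcal Y}(m)$ is ample over $\mathcal Z$, this is ample on $Y_0$ when $N$ is large. Hence $\varphi$ is finite on $Y_0$. ∎

## §4 A smooth family of elliptic fourfolds

In this section, we cut $\mathcal Y$ by a general member of the linear system. Fix $N$ as in Proposition 3.2, and let $F\in\Lambda_N$ be general. Put
$$
\widehat{\mathcal X}=\{F=0\}\subset Q,\qquad
\mathcal X=\widehat{\mathcal X}/\!/H\subset\mathcal Y .
$$

**Proposition 4.1.** *After shrinking $S$, the morphism $\widehat{\mathcal X}\to S$ is smooth of relative dimension $8$. Hence the canonical resolution $\widetilde{\mathcal X}$ of $\mathcal X$ is smooth and projective over $S$.*

*Proof.* We first show that $\widehat X_0$ contains no point $(p,\xi)\in Q_0$ with $\#J(p)\ge3$. If $\mu_{d,c}$ is nonzero at such a point, then (i) gives $d_j=c$ for three indices $j$. As $(d_j)=(d_0,d_1,-d_0,-d_1)$, this forces $d=0$ and $c=0$. Semistability then implies $\xi\notin\partial$.

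On $W_0$, write $F=\sum g_{d,c}\,\mu_{d,c}$ with homogeneous $g_{d,c}\in\mathbf C[z,w,\tau]$. Then $F$ vanishes at $(p,\xi)$ if and only if $g_{0,0}(p)=0$. By Lemma 3.1 (2), $g_{0,0}(p)$ is a nonzero multiple of the coefficient of $z^N$ or of $\tau^N$ in $g_{0,0}$. Both $z^N$ and $\tau^N$ lie in $\Lambda_N$, so both coefficients are nonzero for general $F$.

By Lemma 3.1 (1), Proposition 3.2 and Bertini's theorem, the equations (3.1) and $F=0$ therefore have independent differentials along the fiber at every point of $\widehat X_0$. The locus in $\widehat{\mathcal X}$ where this independence fails is closed and $H$-invariant. Its image in the good quotient $\mathcal X$ is closed. Since $\mathcal X$ is projective over $S$, its image in $S$ is also closed, and it does not contain $0$. We remove this image from $S$. The last assertion is Lemma 1.2. ∎

We next describe $Y_s$ over the open set $U_s/G\subset Z_s$. The locus $z=1$, $(x,y)\ne(0,0)$ in $W_s$ is a $\mathbf T_0$-torsor over $U_s$. For example, if $x\ne0$, the $u_j$ are arbitrary subject to $\prod u_j=x$, and $v_j=\ell_j/u_j$. All points of $W_s\times P$ above this locus are semistable, as one sees from the sections $\mu_{d,1}$ and $\mu_{d,-1}$ of $\mathcal O(\partial)$.

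Let $Y'_s\to U_s$ be the associated $P$-bundle. Then $Y'_s/G$ is the inverse image of $U_s/G$ in $Y_s$. The zero locus $X'_s\subset Y'_s$ of $F$ is the quotient of an open subset of $\widehat X_s$ by a free action of $\mathbf T$. It is therefore smooth of dimension four.

**Proposition 4.2.**

1. *The fibers $\widetilde X_s$ are connected and simply connected fourfolds.*
2. *The morphism $\widetilde X_s\to Z_s$ is surjective, and its general fiber is a smooth curve of genus one.*
3. *The involution $\iota:\eta\mapsto-\eta$ lifts to $\widetilde{\mathcal X}$ over $S$, and has a fixed point on $\widetilde X_0$.*

*Proof.* (1) By Ehresmann's theorem it suffices to treat $s=0$. By Lemma 2.2, $Y'_0$ is a smooth simply connected fivefold.

The fixed locus $\Phi$ of $\sigma^2$ in $Y'_0$ lies over the surface $\tau=0$ in $U_0$. On each fiber over this surface, $\sigma^2$ acts by $(\alpha,\beta)\mapsto(c_1/\alpha,c_2/\beta)$ with nonzero constants $c_1,c_2$, and so has finitely many fixed points. The automorphism $\sigma$ also has a fixed point on each such fiber. Thus the fixed loci of $\sigma$ and $\sigma^2$ both have dimension two. It follows that $Y'_0\setminus\Phi$ is simply connected, and that the smooth open subset
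$$
Y^\circ=(Y'_0\setminus\Phi)/G\subset Y_0
$$
has fundamental group $G$.

By Proposition 3.2 and Theorem 1.4, $X^\circ=X_0\cap Y^\circ$ is connected, and the covering $X'_0\setminus\Phi\to X^\circ$ induces an isomorphism $\pi_1(X^\circ)\simeq G$. By Lemma 3.1 (3), $Y_0$ is irreducible. A general member of a linear system without base points has no component in $Y_0\setminus Y^\circ$, so $X^\circ$ is dense in $X_0$. As $X^\circ$ is smooth, it is also a dense Zariski open subset of $\widetilde X_0$. Hence $\widetilde X_0$ is connected, and $\pi_1(X^\circ)\to\pi_1(\widetilde X_0)$ is surjective.

The image under $\varphi$ of the fixed locus of $\sigma$ has dimension two, so it meets a general hyperplane. Thus $\sigma$ has a fixed point $o$ on $X'_0$. Choose local coordinates on $X'_0$ at $o$ in which $\sigma$ is linear. Since $\dim\Phi=2<4$, this linear map has order four, and so has an eigenvalue $\pm i$.

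A small disk in the corresponding eigenline, divided by $G$, gives a holomorphic map from a disk to $X_0$. The punctured disk maps to $X^\circ$, and a loop around the puncture generates $\pi_1(X^\circ)$. By properness, the map of the disk lifts to $\widetilde X_0$. Hence the generator is trivial in $\pi_1(\widetilde X_0)$.

(2) The variety $X'_s$ meets each fiber of $Y'_s\to U_s$ in the zero locus of a section of $\mathcal O(2,2)$. Since $X'_s$ is smooth of dimension four, the general such zero locus is a smooth curve of bidegree $(2,2)$. It is connected of genus one. The group $G$ acts freely on $U_s$ where $\tau\neq0$, and $\widetilde X_s$ is irreducible by (1). So these curves are the general fibers of $\widetilde X_s\to Z_s$.

(3) The involution commutes with $H$ and preserves $Q$ and $F$. It therefore acts on $\mathcal X$ and on its canonical resolution. It fixes the divisor $\eta=0$ of $Y^\circ$, which is nonempty by the proof of Proposition 2.1 (2). For general $F$, this divisor meets $X^\circ$. ∎

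## §5 Lang dimension and the main theorem

In this section, we compute the Lang dimensions of the fibers and pass to higher dimensions.

**Theorem 5.1.** *Let $3\le k<n$. There is a smooth projective morphism $p:\mathcal M\to\Delta$ onto a disk, with fibers $M_t$, such that:*

1. *every $M_t$ is a connected, simply connected variety of dimension $n$;*
2. *$\operatorname{ld}(M_t)=k$ for all $t\ne0$;*
3. *$\operatorname{ld}(M_0)=0$.*

*Proof.* We construct the families over $S$, and then restrict them to a small disk around $0$. By Lemma 1.1, taking the product with a projective space does not change the Lang dimension. So we may assume $n=k+1$.

For $k=3$ we take $\widetilde{\mathcal X}\to S$. By Proposition 4.2, its fibers are simply connected. By Proposition 4.2 (2) and Lemma 1.1, we have $\operatorname{ld}(\widetilde X_s)=\operatorname{ld}(Z_s)$. By Proposition 2.1, this is $3$ for $s\ne0$ and $0$ for $s=0$.

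Let $k=3+r$ with $r\ge1$. Let $R\to\mathbf P^r$ be the double cover branched along a smooth hypersurface $h=0$ of degree $2r+4$. Its canonical class is the pullback of $\mathcal O(1)$, and is ample. Let $\iota$ act on $R$ as the covering involution, and diagonally on products. We define $\mathcal M$ to be the canonical resolution of $(\widetilde{\mathcal X}\times R)/\iota$. It is smooth and projective over $S$, by Lemma 1.2. Its fiber $M_s$ maps onto the $k$-dimensional variety
$$
V_s=(Z_s\times R)/\iota,
$$
and the general fiber of this map is a smooth curve of genus one. Hence $\operatorname{ld}(M_s)=\operatorname{ld}(V_s)$.

Let $s\ne0$. The product $Z_s\times R$ has canonical singularities and ample canonical class. The fixed locus of $\iota$ is the product of proper closed subsets of the two factors, so it has codimension at least two. Let $\widetilde Z_s\to Z_s$ be a resolution. A divisor with center in the fixed locus has a center of codimension at least two on the smooth variety $\widetilde Z_s\times R$. Its discrepancy is therefore at least one over $\widetilde Z_s\times R$, and hence also over the canonical variety $Z_s\times R$. By Lemma 1.3, $V_s$ has canonical singularities. Its canonical class pulls back to that of $Z_s\times R$, so it is ample. This proves (2).

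Let $s=0$, and let $\rho=(\rho_1,\dots,\rho_r)$ be affine coordinates on $\mathbf P^r$. The function field of $V_0$ is obtained from $\mathbf C(w,x,\rho)(q)$ by adjoining a square root of
$$
h(\rho)\,b\bigl(1,w,x,q,(w^4-q)/x\bigr).
$$
By Proposition 2.1 (2), this is a separable quartic in $q$. Thus $V_0$ is birational to a fibration in curves of genus one over a rational variety. Now (3) follows from Lemma 1.1.

For (1), it suffices to treat $M_0$. Let $B\subset\mathbf P^r$ be the complement of $h=0$. Over $B$, the map $M_0\to\mathbf P^r$ is a fiber bundle with simply connected fiber $\widetilde X_0$. A fixed point of $\iota$ on $\widetilde X_0$ gives a section over $B$, and this section induces a surjection $\pi_1(B)\to\pi_1(M_0)$. As $M_0$ is projective, the section extends to the complement of a subset of codimension at least two in $\mathbf P^r$. That complement is simply connected. Hence $\pi_1(M_0)$ is trivial. ∎

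**Corollary 5.2.** *In every dimension at least four, weak specialness is not stable under small smooth projective deformations. Neither weak specialness nor the Lang dimension is determined by the diffeomorphism type.*

*Proof.* In Theorem 5.1, the variety $M_0$ is simply connected and has Lang dimension zero, so it is weakly special. For $t\ne0$, the variety $M_t$ is diffeomorphic to $M_0$ and has positive Lang dimension. ∎
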